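\documentclass[11pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\title{The inverse problem for electrical networks on the cylinder via sweeps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

\subsection{Outline}

The goal of this paper is to determine how much of an electrical network on a cylinder can be recovered from boundary measurements. For networks in a disc the answer is classical. For the cylinder, Lam and Pylyavskyy \cite{LP} conjectured an answer in 2012 and confirmed it for one family of networks. We prove their conjecture for all networks on the cylinder. The method has parallels in Affolter's theory of TCD maps \cite{Aff}. There, linear relations are attached to the crossings of a diagram of strands, and global questions are answered by pulling strands through the diagram.

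We describe the problem in Section~\ref{sec:problem}. Section~\ref{sec:summary} contains the main theorems, the approach and the relation to earlier work. The individual results are listed in Section~\ref{sec:list}, and some open questions in Section~\ref{sec:open}.

\subsection{Cylindrical networks}\label{sec:problem}

A \emph{network} is a finite graph embedded in the cylinder $(\R/\Z)\times[0,1]$, with a positive conductance on each edge. Its vertices on the two boundary circles are the \emph{boundary vertices}, and we assume that every connected component contains one. Networks are considered up to isotopy fixing the boundary. Networks that we compare have the same boundary vertices.

Lift a network to the universal cover, which is an infinite strip. Bounded voltages at the boundary vertices of the lift have a unique bounded harmonic extension. The \emph{universal response matrix} $\Lambda$ sends these voltages to the resulting boundary currents. It is the limit of the response matrices of large finite pieces of the lift. Two networks are \emph{equivalent} if they have the same universal response matrix.

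The \emph{local moves} are the star-triangle move and the four simplifications: series reduction, parallel reduction, removal of an interior vertex of degree one, and removal of a loop that bounds a face. They preserve $\Lambda$. In a disc they explain all coincidences.

\begin{theorem}[\cite{CGV,CIM}]\label{th:disc}
Two networks in a disc with the same response matrix are related by local moves and their inverses.
\end{theorem}

The medial graph of a network is a union of curves called \emph{wires}. A network is \emph{critical} if, in the strip, no wire is a closed curve or crosses itself, and any two wires cross at most once. The \emph{type} of a critical network consists of the pairing of wire ends in the strip and the number $m$ of wires that close up around the cylinder.

Closed wires give rise to a move that is not local, the \emph{electrical R-matrix} of \cite{LP}, which we call the \emph{R-move}. It changes the conductances along two neighbouring closed wires. To construct it, one creates an \emph{opposite pair}, carries one of its edges around the cylinder by star-triangle moves, and cancels the pair again. An opposite pair consists of two parallel edges with conductances $c,-c$, or of two edges in series with resistances $r,-r$.

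In our words, Lam and Pylyavskyy conjecture the following. Every network is equivalent to a critical one. Equivalent networks are related by local equivalences, and for critical networks star-triangle moves and R-moves suffice. The conductances of a critical network can be recovered up to R-moves. Finally, the universal response matrices are stratified by semi-closed cells, each parametrized by one critical graph.

\subsection{Summary}\label{sec:summary}

\begin{theorem}\label{th:main}\leavevmode
\begin{enumerate}
\item Every network that is not critical is equivalent to a critical network with fewer edges.
\item Two critical networks are equivalent if and only if they are related by star-triangle moves and R-moves. Any two equivalent networks are related by finitely many local moves, their inverses, and creations and cancellations of opposite pairs.
\item The universal response matrix of a critical network with $m$ closed wires determines a multiset of $m$ positive numbers, the \emph{radii}. The conductances on the same graph that give this matrix are in bijection with the distinct orderings of the radii. In particular there are at most $m!$ of them.
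\item The set of all universal response matrices is a disjoint union of strata, one for each type. A stratum consists of the matrices of any one critical graph of that type. If this graph has $e$ edges and $m$ closed wires, then in the topology of entrywise convergence the stratum is homeomorphic to
\[
\R_{>0}^{\,e-m}\times\{0<R_1\le\dots\le R_m\}.
\]
\end{enumerate}
\end{theorem}

In (2) we admit opposite pairs among the local equivalences, as the construction of the R-move does. One could ask for more, namely that negative edges occur only inside R-moves. This stronger statement is false.

\begin{theorem}\label{th:example}
There are equivalent networks with five and four edges that are not related by R-moves together with local moves and their inverses on networks with positive conductances.
\end{theorem}

Let us explain the approach. In \cite[Sections 7.3 and 7.7]{Aff}, resistor networks appear as a reduction of TCD maps, governed by the Moutard equation on a quad-graph whose strips are our wires. Two ideas in the proof have counterparts in that work. The first is the \emph{sweep} \cite[Sections 4.3 and 4.4]{Aff}, which moves one part of a diagram through the rest by local moves. The second is that a linear system on a diagram should be described by one object for each strand, as the points of a TCD map are described by one hyperplane for each strand \cite[Section 11.1]{Aff}. We attach to each open wire a solution whose boundary values are supported between the two ends of the wire. These solutions show that $\Lambda$ determines the pairing of the ends. Sweeps then allow us to remove all crossings between open wires, one at a time.

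The cylinder has one feature with no counterpart in the disc. A closed wire may wind around it several times, and the classical simplifications cannot always undo this. We sweep the crossings of such a wire around the cylinder indefinitely, and show that they disappear in the limit.

The closest earlier work is \cite{LP}. It contains the R-move and the solution for purely cylindrical networks, which we call grids. Lemmas~\ref{lem:R} and~\ref{lem:grid} are essentially these results, and we reprove them in the form we need. Reading off a layer from asymptotic ratios is also the method of \cite{LP,LPloop}. Removing crossings at the boundary goes back to \cite{CIM}, and corresponds to the bridge decompositions that come from Postnikov's theory \cite{Pos}, see \cite{Lam}. Section~\ref{sec:comb} follows the usual proof of the word property in Coxeter groups, and for closed curves related tightening theorems are in \cite{dGS}. Directed networks on the cylinder are studied in \cite{GSV,Che}, and electrical networks on the torus in \cite{Geo}. The recent papers \cite{BGK} on electrical networks and \cite{AGGR} on TCD maps work in the disc. We know of no previous proof of the conjecture beyond the case of grids.

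\subsection{List of results}\label{sec:list}

\begin{enumerate}[label=\bfseries R\arabic*)]
\item \textbf{Sweeps to the boundary.} If two wires with adjacent ends cross, star-triangle moves bring this crossing to the boundary (Theorem~\ref{th:sweep}).
\item \textbf{Unwinding.} Crossings among closed wires that run around the cylinder can be removed without changing $\Lambda$ (Theorem~\ref{th:unwind}).
\item \textbf{Uniqueness from the boundary.} The matrix $\Lambda$ determines a critical network up to star-triangle moves and R-moves (Theorem~\ref{th:unique}).
\item \textbf{Reduction.} Sweeps, simplifications and unwinding make every network critical (Theorem~\ref{th:reduce}). Unwinding cannot be omitted (Section~\ref{sec:example}).
\item \textbf{Strata.} Conductances with sorted radii depend continuously on $\Lambda$ within each stratum (Section~\ref{sec:strata}).
\end{enumerate}

\subsection{Open questions and future directions}\label{sec:open}

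\begin{enumerate}[label=\bfseries Q\arabic*)]
\item \textbf{Inequalities.} Which matrices are universal response matrices, and which strata lie in the closure of a given one? We do not treat these questions.
\item \textbf{The Ising model.} It is the second reduction of TCD maps on quad-graphs. Section~\ref{sec:comb} is independent of the model. Is there an Ising version of Section~\ref{sec:grids}?
\item \textbf{Other surfaces.} What happens if closed wires can cross each other in an essential way?
\end{enumerate}

\section{Diagrams and boundary values}

\subsection{Diagrams}

Cutting a network into pieces may identify boundary vertices. It is therefore practical to work with the wires directly.

\begin{definition}
A \emph{diagram} consists of finitely many immersed curves in the cylinder, called wires, a checkerboard colouring of the faces, and a conductance $c>0$ at every crossing. Each wire is either \emph{closed} or \emph{open} with both ends on the boundary. All intersections are transversal double points in the interior. We require that every connected component of the union of the wires meets the boundary.
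\end{definition}

The medial graph of a network is a diagram, with a black face for each vertex and a crossing for each edge. We use the same words for the lift of a diagram to the strip, and write $T$ for the translation by one period to the right. The endpoints of wires cut the two boundary lines into \emph{arcs}. Diagrams that we compare have the same endpoints and the same colours of arcs.

On each boundary line we number the endpoints by integers from left to right. Their number $N$ per period is even, and may differ between the two lines. The arc $a_i$ lies between $i$ and $i+1$. We call this pair of endpoints, together with its translates, \emph{position $i$}.

\subsection{Boundary values}

\begin{definition}
A \emph{solution} of a diagram $D$ is a real function $f$ on the faces in the strip that satisfies
\begin{equation}\label{eq:moutard}
f(w')-f(w)=c\,\bigl(f(b')-f(b)\bigr)
\end{equation}
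at every crossing, where $b,w,b',w'$ are the adjacent faces in counterclockwise order and $b,b'$ are black. A function is \emph{left-finite} if it vanishes on all faces that reach sufficiently far to the left. We write $L(D)$ for the space of restrictions of left-finite solutions to the arcs.
\end{definition}

Equation \eqref{eq:moutard} is the Moutard equation. It is preserved by reflections of the strip if we negate the white values. So statements about the top line also hold for the bottom line.

\begin{lemma}\label{lem:L}
Two networks are equivalent if and only if their diagrams have the same space $L$.
\end{lemma}

\begin{proof}
Consider the Laplacian on functions with $u(T^{-1}v)=z\,u(v)$, as in \cite{Ken}. For $|z|=1$ its block on the interior vertices is positive definite. Its Schur complement $\Lambda(z)$ on the boundary vertices is therefore a matrix of rational functions. The entries of $\Lambda$ are the Fourier coefficients of $\Lambda(z)$ on the unit circle, so $\Lambda$ and $\Lambda(z)$ determine each other.

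By $\hat f(F)=\sum_k f(T^kF)z^k$, left-finite solutions correspond to solutions with values in the field $\R((z))$ that satisfy $\hat f(T^{-1}F)=z\hat f(F)$. The black values of such a solution are harmonic at interior vertices. The current at a boundary vertex is the difference of the values on the two neighbouring white arcs. Conversely, a harmonic function in the strip has a conjugate on the white faces, unique up to a constant. Since $z-1$ is invertible, exactly one constant makes the conjugate satisfy the periodicity condition. For the same reason, the values on the white arcs of one line are determined by their consecutive differences. Hence $L$ and the graph of $\Lambda(z)$ over $\R((z))$ determine each other.
\end{proof}

\subsection{Local moves and boundary operations}

In a diagram, the star-triangle move pulls a wire across the opposite corner of a triangular face with three distinct corners. We call it a \emph{triangle move}, and write $D\sim D'$ if $D,D'$ are related by triangle moves. The simplifications remove a monogon face, or replace the two distinct corners of a bigon face by one crossing. Eliminating the inner face from \eqref{eq:moutard} gives the same relations before and after each move, so the moves preserve $L$. Replacing the part of $D$ in a smaller concentric cylinder by a diagram with the same $L$ also preserves $L(D)$.

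We use three operations in a collar of the boundary.

First, we can \emph{insert a cap}, that is a short wire without crossings with both ends on one arc. The old value of a solution is repeated on the two outer pieces of the arc. The values on the new inner arcs are arbitrary left-finite values.

Second, we can \emph{attach a crossing} at position $i$. By \eqref{eq:moutard} this acts on boundary values by the map
\begin{equation}\label{eq:g}
g_i(t):\quad f(a_i)\mapsto f(a_i)\pm t\,\bigl(f(a_{i+1})-f(a_{i-1})\bigr),
\end{equation}
applied at all translates of $a_i$. The sign depends only on the line and the colour of $a_i$. The \emph{parameter} $t$ equals $c$ if $a_i$ is white and $1/c$ if it is black. We denote the new diagram by $g_i(t)D$, or by $g_iD$ if the parameter is irrelevant. As linear maps, $g_i(s)g_i(t)=g_i(s+t)$ for all real $s,t$.

Third, we can \emph{join} the two ends at position $i$. We denote the result by $e_iD$.

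\section{Combinatorics of critical diagrams}\label{sec:comb}

\subsection{Types and positions}

Critical diagrams and their types are defined as for networks. We write $\tau$ for the pairing of the endpoints in the strip. An open wire is a \emph{cap} if both ends are on the same line, and a \emph{through wire} otherwise.

Order the endpoints by $\prec$, first along the top line from left to right and then along the bottom line from right to left. We identify an open wire with ends $x\prec y$ with the interval $[x,y]$, and call $x$ \emph{initial} and $y$ \emph{terminal}. In a critical diagram, two open wires cross if and only if their intervals are neither nested nor disjoint.

If lifts of closed wires cross, they do so infinitely often by periodicity. In a critical diagram the closed wires are therefore simple, disjoint and non-contractible. They meet no cap, and they meet each through wire once. In particular, the type determines the number of crossings.

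\begin{definition}
A position $i$ of a critical diagram is a \emph{cap position} if $\tau(i)=i+1$, and a \emph{crossing position} if the wires at $i$ and $i+1$ are distinct and cross. Otherwise it is \emph{free}. A critical diagram is \emph{pure} if its open wires are pairwise disjoint through wires.
\end{definition}

The cap at a cap position has no crossings, so it can be removed. A pure diagram is empty or looks like a square grid.

\begin{lemma}\label{lem:free}
Let $D$ be critical.
\begin{enumerate}
\item If all positions on one line are free, then this line carries no cap and the through wires are pairwise disjoint.
\item The diagram $g_i(t)D$ is critical if and only if position $i$ is free.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A shortest cap either sits at a cap position or crosses the wire that starts next to it on the inside. So there is no cap. Neighbouring through wires are disjoint, so their other ends come in the same order.

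(2) A cap position produces a self-crossing and a crossing position produces a double crossing. Let the wires $p,q$ at $i,i+1$ be distinct and disjoint. The new crossings are between $T^kp$ and $T^kq$. No pair occurs twice, since $\{T^kp,T^kq\}=\{p,q\}$ implies $T^{2k}p=p$ and thus $k=0$.
\end{proof}

\subsection{Sweeping a crossing to the boundary}

We first find some crossing that can be brought to the boundary. Afterwards we show that the position can be prescribed.

\begin{lemma}\label{lem:corner}
If a critical diagram $D$ is not pure and has no cap position, then $D\sim g_jE$ for some position $j$ and some critical diagram $E$.
\end{lemma}

\begin{proof}
A \emph{corner} is a triangle in the strip bounded by a segment of the top line, its base, and by two initial segments of wires, the first of which has no crossing before the apex.

Assume that there is a cap, say on the top line. A shortest cap has a crossing. Its first crossing is with a wire that has an end on the top line, so there is a corner. Choose a corner with the fewest endpoints on its base. Suppose that its second side has a crossing before the apex, and take the first one. The wire that enters the triangle there cannot leave through either side. So it ends on the base and yields a smaller corner, which is impossible. If the base contained a further endpoint, there would be a cap inside the triangle, and a shortest such cap would again yield a smaller corner. Hence the corner is a face, and $D=g_jE$.

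Now assume that there are no caps. Cut along the closed wires, and take the topmost piece in which two through wires cross. The same argument gives a corner in this piece that is a face. Triangle moves pull its apex upwards across the closed wires, one after the other, until it reaches the boundary.
\end{proof}

\begin{theorem}\label{th:sweep}
Let $D$ be a critical diagram.
\begin{enumerate}
\item If $i$ is a crossing position, then $D\sim g_iE$ for a critical diagram $E$.
\item Disregarding conductances, $D\sim D'$ for every critical diagram $D'$ of the same type.
\end{enumerate}
\end{theorem}

\begin{proof}
We prove both claims by induction on the number of crossings, and then on the number of endpoints.

Claim (2) follows from claim (1) for $D$ and $D'$. If there is a cap position or a crossing position, we remove the cap or the crossing from both diagrams and use induction. Otherwise both are pure by Lemma~\ref{lem:free}, and hence isotopic.

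For claim (1), let $p,q$ be the wires at $i,i+1$ and let $x$ be their crossing. If there is a cap position, we remove its cap and use induction. Otherwise Lemma~\ref{lem:corner} allows us to assume $D=g_jE$, and we may assume that $j$ and $i$ are different positions.

Suppose first that $x$ is not a translate of the crossing attached at $j$. If the two positions have no endpoint in common, then $i$ is a crossing position of $E$. By induction $D\sim g_jg_iE'=g_ig_jE'$.

If they do have an endpoint in common, we may assume $j=i+1$ by symmetry. Then $N\ge4$. Indeed, let $N=2$. If the two endpoints belong to a cap, one of the two positions is free. If they belong to through wires, then two crossing positions would give $\tau(i)>\tau(i+1)>\tau(i+2)$, although the last point is the translate of the first to the right.

Let $r$ be the wire at $i+2$, which differs from $p$ by our assumption on $x$. Since $p$ crosses $q$ and $q$ crosses $r$, the other ends of $p,q,r$ follow each other around the strip in this order. So $p$ crosses $r$. No two of these three crossings are translates of each other. Otherwise $p,q,r$ would be lifts of one wire, and this wire would have three different ends on the cylinder. Two applications of the induction hypothesis and one triangle move give
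\[
D\sim g_{i+1}g_ig_{i+1}E''\sim g_ig_{i+1}g_iE''.
\]

It remains to consider the case that $x$ is the crossing attached at $j$, for a suitable lift of $j$. If $j=i+1$, then $p=[i,i+2]$ is crossed by $q$ only, so $x$ is also attached at position $i$. The case $j=i-1$ is symmetric. Otherwise $j,j+1$ are the other ends of $p$ and $q$. These two wires are distinct on the cylinder. Indeed, $q=T^kp$ would force their other ends to be $i+1-kN$ and $i+kN$, which are not adjacent for $k\ne0$.

In $E$ the wires $p,q$ are disjoint and have adjacent ends on both sides. Erase $q$ and its translates from $E$, and redraw them closely alongside $p$ and its translates. This gives a critical diagram $E'$ of the same type, so $E\sim E'$ by induction. In $g_jE'$ we sweep the crossing $x$ along the thin band between $p$ and $q$, with one triangle move for each wire that crosses the band. It arrives at position $i$.
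\end{proof}

\begin{corollary}\label{cor:normal}
Up to triangle moves, every critical diagram is obtained from a pure diagram by inserting caps and attaching crossings at free positions.
\end{corollary}

\section{Grids}\label{sec:grids}

\subsection{A positive gauge}

A \emph{grid} with $d\ge0$ \emph{levels} is a pure diagram with $N\ge2$ through wires and $d$ closed wires. Its faces form rows $\ell=0,\dots,d$ from top to bottom and columns $j\in\Z$. Through wire $j$ lies between columns $j-1$ and $j$, and level $\ell$ lies between rows $\ell-1$ and $\ell$. We choose the numbering such that the face $(j,\ell)$ is black if $j+\ell$ is even.

Write $f(j,\ell)=(-1)^{\lfloor (j-\ell)/2\rfloor}h_\ell(j)$. Then \eqref{eq:moutard} becomes
\begin{equation}\label{eq:grid}
h_\ell(j)=h_{\ell-1}(j-1)+t_{j,\ell}\bigl(h_{\ell-1}(j)+h_\ell(j-1)\bigr),
\end{equation}
where $t_{j,\ell}=1/c$ for even $j+\ell$ and $t_{j,\ell}=c$ for odd $j+\ell$. The \emph{radius} of level $\ell$ is $R_\ell=t_{1,\ell}\cdots t_{N,\ell}$.

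We may also let the levels $\ell$ and $\ell+1$ cross inside a column. From left to right, such a crossing acts on the values in the column by
\begin{equation}\label{eq:hor}
h_\ell\mapsto h_\ell+s\,(h_{\ell-1}+h_{\ell+1}),
\end{equation}
with a parameter $s=c^{\pm1}>0$. A \emph{twisted grid} is a grid with a non-empty word of such crossings in one column.

In both kinds of diagram, a left-finite solution is determined by its top values, and these are arbitrary left-finite values. All coefficients of the recursion are positive.

\begin{lemma}\label{lem:push}
Let $t=t_{j,\ell}$ and $u=t_{j,\ell+1}$. Consider a crossing of the levels $\ell,\ell+1$ with parameter $s$ directly to the right of through wire $j$. The triangle move that brings it to the left of this wire yields the parameters
\[
t'=t+s(1+tu),\qquad u'=\frac{tu}{t'},\qquad s'=\frac{su}{t'} .
\]
The two configurations define the same relations for every real $s$ with $t'\neq0$.
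\end{lemma}

\begin{proof}
Let $\alpha,\beta,\gamma$ be the values on the left in rows $\ell-1,\ell,\ell+1$, and let $\delta$ be the value on the right in row $\ell-1$. In both configurations, the values on the right in rows $\ell$ and $\ell+1$ are
\[
\alpha+t'(\beta+\delta)+su(\alpha+\gamma)\qquad\text{and}\qquad \beta+u(\alpha+\gamma)+tu(\beta+\delta).\qedhere
\]
\end{proof}

\subsection{The R-move}

Consider two neighbouring levels of a grid with parameters $t_j,u_j$ and radii $R,R'$. We look for a crossing that returns with its original parameter after one sweep around the cylinder. If its parameter in column $j$ is $1/r_j$, Lemma~\ref{lem:push} turns this requirement into
\begin{equation}\label{eq:r}
u_jr_{j-1}=t_jr_j+1+t_ju_j,\qquad r_{j+N}=r_j .
\end{equation}

\begin{lemma}[\cite{LP}]\label{lem:R}
If $R\ne R'$, then \eqref{eq:r} has a unique solution. The parameters
\[
t'_j=u_jr_{j-1}/r_j,\qquad u'_j=t_jr_j/r_{j-1}
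\]
are positive, have the radii $R',R$, and give the same space $L$. This transformation is an involution.
\end{lemma}

\begin{proof}
Over one period, \eqref{eq:r} is an affine recursion with multiplier $R/R'\neq1$. If $R<R'$, solving it from right to left shows that all $r_j$ are positive. If $R>R'$, solving it from left to right shows that they are all negative. This proves the claims on signs and radii. By Lemma~\ref{lem:push}, applying \eqref{eq:hor} with $s=1/r_j$ in every column $j$ takes solutions for $t,u$ to solutions for $t',u'$. It fixes the boundary values. Finally, $-r_j$ solves \eqref{eq:r} for $t',u'$ and leads back to $t,u$.
\end{proof}

This transformation is the R-move. For $R=R'$ it is defined to be the identity. By construction it consists of the creation of an opposite pair, $N$ triangle moves, and a cancellation.

\begin{lemma}\label{lem:grid}
Two grids with the same through wires and the same space $L$ have the same number of levels and are related by R-moves. If their radii appear in the same order, they are equal.
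\end{lemma}

\begin{proof}
Assume first that both grids are sorted, that is $R_1\le\dots\le R_d$. Consider the left-finite solution whose top row $h_0$ is the indicator function of column $0$. Its bottom row is non-negative, so it is determined by $L$. This row has finite support if and only if $d=0$.

For $d\ge1$ we claim that, as $j\to\infty$,
\[
h_\ell(j)\asymp j^{k_\ell}R_\ell^{\,j/N}\qquad\text{and}\qquad \frac{h_\ell(j)}{h_\ell(j-1)}-t_{j,\ell}\to0
\]
for $1\le\ell\le d$ and some integers $k_\ell\geq0$. Put $G(j)=h_\ell(j)/(t_{1,\ell}\cdots t_{j,\ell})$. For $\ell=1$ this sequence is eventually a positive constant. For $\ell>1$, Equation \eqref{eq:grid} and induction give
\[
G(j)-G(j-1)\asymp j^{k_{\ell-1}}(R_{\ell-1}/R_\ell)^{j/N}.
\]
So $G$ has a positive limit if $R_{\ell-1}<R_\ell$, and $G(j)\asymp j^{k_{\ell-1}+1}$ otherwise. In all cases $G(j)/G(j-1)\to1$, which proves the claim.

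The parameters $t_{j,d}$ are periodic, so $L$ determines the last level. By \eqref{eq:grid}, row $d$ of a left-finite solution then determines row $d-1$. We remove the last level from both grids, and conclude by induction that they are equal.

In general we sort both grids by R-moves. If their radii appear in the same order, we can use the same sequence of R-moves for both. These moves are invertible, so the grids were equal.
\end{proof}

\subsection{Unwinding}

\begin{theorem}\label{th:unwind}
Every twisted grid has the same space $L$ as a grid with the same number of levels. The two are related by finitely many local moves, their inverses, and creations and cancellations of opposite pairs.
\end{theorem}

\begin{proof}
We write pieces of diagrams from left to right. The twisted grid is the closure of $B_0W_0$, where $B_0$ is the block of $N$ through wires and $W_0$ is the word of crossings. Sweeping all crossings to the left through the block defines $B_k,W_k$ with
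\begin{equation}\label{eq:LR}
B_kW_k\sim W_{k+1}B_{k+1}.
\end{equation}
The closures of all the $B_kW_k$ have the same space $L$.

Let $P_{j,\ell}=t_{j,1}\cdots t_{j,\ell}$, with $P_{j,0}=1$. By Lemma~\ref{lem:push}, a triangle move at wire $j$ and levels $\ell,\ell+1$ multiplies $P_{j,\ell}$ by $1+s(1+tu)/t$. It fixes all other products, and in particular $P_{j,d}$.

To bound the products, consider the left-finite solution whose top row is the indicator function of column $j-1$. Its value $h_d(j)$ is determined by $L$. By positivity of the recursion, $h_\ell(j-1)\ge P_{j-1,\ell}$ and
\[
h_d(j)\ \ge\ h_\ell(j-1)\,t_{j,\ell}\cdots t_{j,d}\ \ge\ P_{j-1,\ell}\,\frac{P_{j,d}}{P_{j,\ell-1}} .
\]
So $P_{j-1,\ell}\le CP_{j,\ell-1}$, with a constant $C$ independent of $k$. By induction on $\ell$, all products are bounded. Since they are non-decreasing, they converge to positive limits. Thus $B_k$ converges to a block $B_\infty$, and the $t_{j,\ell}$ stay in a compact subset of $(0,\infty)$.

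Each triangle move therefore increases one of the products by at least a fixed multiple of $s$. Hence the sum of all parameters in $W_0,W_1,\dots$ is finite. Each value of the solution with given top row is a polynomial in the parameters. It follows that the closure of $B_\infty$, which is a grid, has the same space $L$.

It remains to replace the limit by finitely many moves. Put $U_k=W_1\cdots W_k$. Iterating \eqref{eq:LR} gives
\begin{equation}\label{eq:conj}
B_0W_0U_{k-1}\sim U_kB_k .
\end{equation}
The matrices by which the $U_k$ act on a column converge, because the parameters are summable. By the word property \cite[Theorem 3.3.1]{BB}, braid moves turn every non-reduced word in the symmetric group into a word with two equal adjacent letters. So triangle moves and bigon removals turn $U_k$ into a word of length at most $\binom d2$ with the same matrix. By \eqref{eq:hor}, each parameter of this word is at most an entry of the matrix. Passing to a subsequence and dropping zero parameters, we find that the limit matrix belongs to a finite word $U$ with positive parameters.

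Regard $B_0W_0U$ and $UB_\infty$ as diagrams in a rectangle. By taking the limit in \eqref{eq:conj}, their solutions have the same boundary values. Both are connected, so they are the medial graphs of networks in a disc, and these networks have the same response matrix. By Theorem~\ref{th:disc} they are related by local moves and their inverses.

Let $U^{-1}$ be the reversed word with negated parameters. We insert $UU^{-1}$ into the twisted grid by creating opposite pairs. Then we change $B_0W_0UU^{-1}$ into $UB_\infty U^{-1}$. On the cylinder $U^{-1}$ is now followed by $U$, and the two words cancel.
\end{proof}

\section{Critical diagrams from boundary values}

\subsection{One function for each wire}

\begin{lemma}\label{lem:basis}
Let $D$ be critical. There are functions $f_p\in L(D)$, indexed by the open wires in the strip and permuted by $T$, with the following properties.
\begin{enumerate}
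\item The function $f_p$ vanishes on the arcs outside the interval of $p$. It is non-zero on the first and on the last arc of this interval.
\item Every element of $L(D)$ is a sum $\sum_p c_pf_p$ such that, for each $p$, we have $c_{T^kp}=0$ for $k\ll0$.
\item If an element of $L(D)$ has finite support contained in one line, then it is a finite combination of functions $f_p$ with $p$ a cap on that line.
\end{enumerate}
\end{lemma}

\begin{proof}
We follow the construction in Corollary~\ref{cor:normal}. For the empty diagram $L=0$. In a grid, we assign to through wire $j$ the solution whose top row is the indicator function of column $j$. Properties (1) and (2) follow from \eqref{eq:grid}. A non-zero left-finite solution of a grid is non-zero on both lines, so (3) holds as well.

When we insert a cap, we extend the old functions by zero on the new inner arcs. To the new caps we assign the indicator functions of these arcs.

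Now we apply $g=g_i(t)$ with $t>0$ at a free position on the top line. Let $p,q$ be the wires at $i,i+1$. For any wire $r$, we compare $gf_r$ with $f_r$ using \eqref{eq:g}. At an end of $r$ that is not a translate of $i$ or $i+1$, property (1) is unaffected. At an initial end $i+1$ or a terminal end $i$, the support grows by the arc $a_i$, on which the new value is non-zero. This agrees with the new end of the wire. If $i$ is terminal and $i+1$ is initial, the functions $gf_r$ therefore satisfy (1).

Since the position is free, the remaining cases are that $i$ and $i+1$ are both initial or both terminal. Let both be initial, so that $q$ is nested in $p$. We keep $gf_r$ for all wires $r$ that are not translates of $p$. For $p$ we take
\[
f=gf_p-\lambda\,gf_q,
\]
with $\lambda$ chosen such that $f(a_i)=0$, and likewise for its translates. Then $f(a_{i+1})\ne0$. Otherwise $f$ would vanish on $a_{i-1},a_i,a_{i+1}$, and \eqref{eq:g} would imply that $f_p-\lambda f_q$ vanishes on $a_i$. But its value there is $f_p(a_i)\neq0$. The terminal ends of $p$ and $q$ are not translates of $i$ or $i+1$, and $q$ ends before $p$. So (1) also holds at the terminal end of $p$. If both endpoints are terminal, we correct $gf_q$ by a multiple of $gf_p$ in the same way.

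The maps $g^{\pm1}$ preserve finite support on one line. The correction is invertible, and the function of a cap is only corrected by the function of a cap nested in it. Hence (2) and (3) are preserved.
\end{proof}

\begin{corollary}\label{cor:tau}
Critical diagrams with the same space $L$ have the same pairing $\tau$.
\end{corollary}

\begin{proof}
Let $p=[x,y]$ be a wire of $D$ with $x$ on the top line. Expand $f_p=\sum c_rf'_r$ in the functions of the other diagram $D'$, using property (3) if $p$ is a cap. Let $S$ be the set of wires $r$ with $c_r\ne0$.

Some wire in $S$ has an end on the top line. By (2), there is a first initial end in $S$. By (1), the sum is non-zero on the arc after this end and zero before it, so this end is $x$. There is also a last terminal end in $S$. If $p$ is a cap, this holds because $S$ is finite. If $p$ is a through wire, then some wire in $S$ ends on the bottom line, and it follows from (2). By (1) the last terminal end is $y$.

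Thus $x$ is initial in $D'$ and $\tau'(x)\preceq\tau(x)$. Exchanging $D$ and $D'$ gives equality. Caps on the bottom line are treated by reflection.
\end{proof}

\subsection{Uniqueness}

\begin{theorem}\label{th:unique}
Critical diagrams with the same space $L$ are related by triangle moves and R-moves.
\end{theorem}

\begin{proof}
Let $L(D)=L(D')$. By Corollary~\ref{cor:tau} the two diagrams have the same cap positions and the same crossing positions. We use induction on the number of crossings and endpoints of $D$.

If there is a cap position, we remove the cap from both diagrams. The smaller diagrams again have the same space $L$.

If $i$ is a crossing position, Theorem~\ref{th:sweep} gives $D\sim g_i(t)E$ and $D'\sim g_i(t')E'$, where $i$ is free in $E$ and in $E'$. Suppose that $t>t'$. Then $g_i(t-t')E$ is critical by Lemma~\ref{lem:free}, and it has the same space $L$ as $E'$. But $i$ is a crossing position of the former and not of the latter, which contradicts Corollary~\ref{cor:tau}. By symmetry $t=t'$, and so $L(E)=L(E')$.

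If all positions are free, both diagrams are pure with the same through wires. They are empty, or Lemma~\ref{lem:grid} applies.
\end{proof}

\section{Reduction and strata}

\subsection{Reduction to critical diagrams}

\begin{definition}
A diagram is \emph{reducible} if, after triangle moves, it contains a monogon face, a bigon face with two distinct corners, or a smaller concentric cylinder in which it is a twisted grid.
\end{definition}

If the part of a diagram in a smaller concentric cylinder is reducible, then so is the diagram. We show that every diagram is critical or reducible by building it from the bottom to the top.

\begin{lemma}\label{lem:attach}
If $D$ is critical, then $g_iD$ is critical or reducible.
\end{lemma}

\begin{proof}
A free position gives a critical diagram, and a cap position gives a monogon. At a crossing position, Theorem~\ref{th:sweep} gives $g_iD\sim g_ig_iE$, which contains a bigon.
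\end{proof}

\begin{lemma}\label{lem:join}
Let $D$ be critical, and let $i$ be a position on the top line. If every component of $X=e_iD$ meets the boundary, then $X$ is critical or reducible.
\end{lemma}

\begin{proof}
Take a counterexample with the fewest crossings, and among these with the fewest endpoints. Let $N$ be the period of the top line of $D$, and let $p,q,r$ be the wires at $i,i+1,i+2$. We begin with three observations.

(a) \emph{Position $i$ is free, and $i\pm1$ are not cap positions.} A cap position at $i$ would create a component without endpoints, and a crossing position would create a monogon after triangle moves. A cap position at $i\pm1$ would create a component without endpoints if $N=2$. If $N\ge4$, it would make $X$ isotopic to $D$ with that cap removed.

(b) \emph{Every position on either line that has no endpoint in common with position $i$ is free.} Otherwise, up to triangle moves, $X$ arises from $e_iE$ with a smaller critical diagram $E$, by inserting a cap or attaching a crossing. By minimality $e_iE$ is critical or reducible, and by Lemma~\ref{lem:attach} so is $X$. In particular, Lemma~\ref{lem:free} shows that the bottom line has no caps and that the through wires are pairwise disjoint.

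(c) \emph{If $N\ge4$ and $i+1$ is a crossing position, the join can be slid to the right.} Indeed, $D\sim g_{i+1}E$, and $e_ig_{i+1}E$ is isotopic to $e_{i+1}g_iE$. In both pictures the joined wire passes once across $r$. Since $X$ is not reducible, Lemma~\ref{lem:attach} shows that $D_1=g_iE$ is critical. So $p$ and $r$ do not cross in $E$, and $D_1$ with the position $i+1$ is another minimal counterexample. In $D_1$, the wires at $i,i+1,i+2$ are $r,p,q$.

Position $i$ is free. So, up to a left-right reflection, either $p$ and $q$ are both through wires, or $i+1$ is the left end of the cap $q$.

\emph{Suppose that $p,q$ are through wires.} If there is a cap, then somewhere on the top line an initial end is directly followed by a terminal end. This position is not free. By (b), and because $i$ is initial, it is position $i+1$. So $N\ge4$, and $r$ is a cap with right end $i+2$. Its left end lies to the left of $i$, so it crosses $p$ as well as $q$. This contradicts (c). Hence there are no caps, and $D$ is a grid. If it has no levels, then $X$ is critical. Otherwise the joined wire and the first level bound a bigon. Both are contradictions.

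\emph{Suppose that $q=[i+1,y]$ is a cap.} If $N=2$, then $q$ meets only its own translates, and $X$ has a component without endpoints. So $N\ge4$.

We claim that $i+1$ is a crossing position. If not, then $i+2$ is the left end of a cap nested in $q$. By (b), the same then holds successively for $i+3,\dots,i+N-1$. This is impossible, because at most half of the endpoints in a period are left ends.

So (c) applies. After the slide we are in the same case again, and therefore we can slide indefinitely. Unless $y\equiv i \pmod N$, each slide shortens the cap $q$. Hence $y=i+dN$ for some $d\ge1$, and the join turns $q$ into a closed wire.

Consider the remaining endpoints on the top line. Any two consecutive ones form a position to which (b) applies, either in $D$ or in $D_1$. By the argument of Lemma~\ref{lem:free}, they are the ends of pairwise disjoint through wires, and there are $N-2\ge2$ of them per period.

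A critical diagram of this type can be drawn as follows. Above the closed wires of $D$, reserve $d$ levels. The cap $q$ descends from $i+1$ to the lowest of them and runs to the right. It steps up by one level after each period, and ends at $i+dN$. By Theorem~\ref{th:sweep} we may assume that $D$ is this diagram. Then $X$ is a grid if $d=1$ and a twisted grid if $d\ge2$. This is the final contradiction.
\end{proof}

\begin{theorem}\label{th:reduce}
Every diagram is critical or reducible.
\end{theorem}

\begin{proof}
Put the diagram in general position with respect to the height. From the bottom to the top, it is then built from parallel through wires, possibly none, by inserting caps, attaching crossings and joining ends. Each intermediate stage is a diagram. Inserting a cap preserves criticality. So the first stage that is not critical, if there is one, is reducible by Lemma~\ref{lem:attach} or Lemma~\ref{lem:join}.
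\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}\label{sec:strata}

By Lemma~\ref{lem:L} we may replace $\Lambda$ by $L$.

(1) By Theorem~\ref{th:reduce}, after triangle moves a non-critical network admits a simplification or the unwinding of Theorem~\ref{th:unwind}. Both reduce the number of crossings. Both produce the medial graph of a network again, because unwinding only changes the inner rows of a twisted grid, and these consist of discs before and after. We repeat this until the network is critical.

(2) The first claim follows from Lemma~\ref{lem:R} and Theorem~\ref{th:unique}. For the second claim, we reduce both networks as in (1) and apply the first claim. By Theorem~\ref{th:unwind} and the construction of the R-move, all steps are composed of the moves in the statement.

(3) Fix a critical graph. A fixed sequence of triangle moves brings it into the form of Corollary~\ref{cor:normal}, and this is a homeomorphism on conductances. So we may assume that the graph has this form. The proof of Theorem~\ref{th:unique} shows that $L$ determines the parameters of all attached crossings, as well as the space $L$ of the underlying pure diagram. The converse is clear. We define the radii as those of this pure diagram. By Lemmas~\ref{lem:R} and~\ref{lem:grid}, each of their orderings is realized exactly once.

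(4) By Theorem~\ref{th:sweep}, critical graphs of the same type give the same set of matrices. These sets are disjoint for different types by Theorem~\ref{th:unique}, and they cover all matrices by (1). By (3), the map $c\mapsto\Lambda(c)$ is a continuous bijection from the closed set $\{R_1\le\dots\le R_m\}\subset\R_{>0}^{\,e}$ to the stratum. The radii are monomials with exponents $\pm1$ in disjoint sets of conductances, so this closed set has the stated form. It remains to show that $\Lambda(c_k)\to\Lambda(c)$ forces the $c_k$ to stay in a compact subset of $\R_{>0}^{\,e}$.

Suppose that, instead, a subsequence converges to $c_\infty\in[0,\infty]^e$ with some coordinate equal to $0$ or $\infty$. The off-diagonal entries of a universal response matrix are non-positive and its rows sum to zero. Entrywise convergence therefore implies convergence of the rows in $\ell^1$, and thus of the matrices $\Lambda(z)$ for $|z|=1$.

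The Hermitian form $Q_z$ of $\Lambda(z)$ is the minimal energy per period of an extension of the boundary voltages with $u(T^{-1}v)=z\,u(v)$. The minimizers are bounded by the maximum principle, so we can pass to the limit. We find that $Q_z$ for $c$ is the minimal energy with respect to the finite conductances of $c_\infty$, taken over extensions that are constant along the edges of infinite conductance. In particular, such extensions exist for all boundary voltages.

Delete the edges of conductance zero, and then all components without a boundary vertex. Call a connected component of the edges of infinite conductance a cluster. No cluster contains two boundary vertices, since extensions always exist. Suppose that a cluster contains a non-contractible cycle. Then all extensions vanish on it for $z\ne1$. Give the voltage $1$ to one lift of each boundary vertex. The cluster is joined to a boundary vertex by a path of positive conductances, so the energy stays away from zero as $z\to1$. This is impossible, because $Q_z$ is continuous in $z$ and $Q_1$ vanishes on constants.

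We can therefore contract all clusters, and obtain a network with fewer than $e$ edges and with the matrix $\Lambda(c)$. By (1) it is equivalent to a critical network with fewer than $e$ edges. This contradicts (2).\qed

\subsection{Proof of Theorem~\ref{th:example}}\label{sec:example}

Consider the twisted grid with $N=d=2$ and one additional crossing with parameter $s$. It is the diagram of a network with five edges. By Theorem~\ref{th:unwind}, this network is equivalent to a grid with four edges. We show that the two underlying graphs are not related by local moves and their inverses. This suffices, since R-moves do not change the graph.

For a graph $G$, let $F_G$ be the field of real rational functions in its conductances. For our two graphs, and so for all graphs related to them by local moves, the top values in $L$ determine the bottom values. They do so through a $2\times2$ matrix $M(z)$ over $F_G(z)$. Say that $G$ \emph{splits} if all zeros and poles of $\det M(z)$ in $z$ lie in $F_G$.

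A local move from $G$ to $G'$ preserves $M(z)$. A star-triangle move identifies $F_G$ with $F_{G'}$. A simplification identifies $F_G$ with a rational function field in one variable over $F_{G'}$, in which $F_{G'}$ is algebraically closed. In both cases, $G$ splits if and only if $G'$ splits.

Let $S$ be the shift by one column, and regard $t=(t_{j,\ell})_j$ as a diagonal matrix. By \eqref{eq:grid}, level $\ell$ acts on rows by $(1-tS)^{-1}(t+S)$. With $z=S^N$, the determinant of this operator is $(R_\ell-z)/(1-R_\ell z)$. Hence for a grid with two levels, up to the signs of the gauge,
\begin{equation}\label{eq:det}
\det M(z)=\frac{(R_1-z)(R_2-z)}{(1-R_1z)(1-R_2z)} .
\end{equation}
So the grid splits.

For the twisted grid, consider the action of one period on columns with $h_0=0$. By \eqref{eq:grid} and \eqref{eq:hor} it is
\[
A=\begin{pmatrix}1&s\\0&1\end{pmatrix}\begin{pmatrix}a&0\\k&b\end{pmatrix},
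\]
where $a=t_{1,1}t_{2,1}$, $b=t_{1,2}t_{2,2}$, and $k$ is a non-zero polynomial in the $t_{j,\ell}$. The limit of \eqref{eq:conj} conjugates $A$ to the corresponding matrix of the unwound grid, which is triangular with the radii on its diagonal. Therefore \eqref{eq:det} holds with the eigenvalues of $A$ in place of $R_1,R_2$, and
\[
\det M(z)=\frac{z^2-(a+b+sk)z+ab}{ab\,z^2-(a+b+sk)z+1}.
\]
The discriminant $(a+b+sk)^2-4ab$ of the numerator has two distinct roots as a polynomial in $s$, so it is not a square in $F_G$. The numerator is thus irreducible, and it is not proportional to the denominator. Hence the twisted grid does not split.\qed

\medskip
For instance, if all five conductances equal $1$, then $k=4$ and the equivalent grid has the radii $3\pm2\sqrt2$.

\begin{thebibliography}{AGGR26}

\bibitem[Aff23]{Aff}
N.~C. Affolter, \emph{Discrete differential geometry and cluster algebras via TCD maps}, PhD thesis, TU Berlin, 2023.

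\bibitem[AGGR26]{AGGR}
N.~Affolter, T.~George, M.~Glick and S.~Ramassamy, \emph{Multiple cluster algebra structures for TCD maps I: theoretical framework}, arXiv:2601.08944.

\bibitem[BB05]{BB}
A.~Bj\"orner and F.~Brenti, \emph{Combinatorics of Coxeter groups}, Graduate Texts in Mathematics 231, Springer, 2005.

\bibitem[BGK26]{BGK}
B.~Bychkov, L.~Guterman and A.~Kazakov, \emph{Electrical networks, Grassmannians, and cluster algebras}, arXiv:2607.09975.

\bibitem[CGV96]{CGV}
Y.~Colin de Verdi\`ere, I.~Gitler and D.~Vertigan, \emph{R\'eseaux \'electriques planaires II}, Comment. Math. Helv. 71 (1996), 144--167.

\bibitem[Che20]{Che}
S.~Chepuri, \emph{Plabic R-matrices}, Publ. Res. Inst. Math. Sci. 56 (2020).

\bibitem[CIM98]{CIM}
E.~B. Curtis, D.~Ingerman and J.~A. Morrow, \emph{Circular planar graphs and resistor networks}, Linear Algebra Appl. 283 (1998), 115--150.

\bibitem[dGS97]{dGS}
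M.~de Graaf and A.~Schrijver, \emph{Making curves minimally crossing by Reidemeister moves}, J. Combin. Theory Ser. B 70 (1997), 134--156.

\bibitem[Geo19]{Geo}
T.~George, \emph{Spectra of biperiodic planar networks}, preprint, 2019.

\bibitem[GSV12]{GSV}
M.~Gekhtman, M.~Shapiro and A.~Vainshtein, \emph{Poisson geometry of directed networks in an annulus}, J. Eur. Math. Soc. 14 (2012), 541--570.

\bibitem[Ken11]{Ken}
R.~Kenyon, \emph{Spanning forests and the vector bundle Laplacian}, Ann. Probab. 39 (2011), 1983--2017.

\bibitem[Lam18]{Lam}
T.~Lam, \emph{Electroid varieties and a compactification of the space of electrical networks}, Adv. Math. 338 (2018), 549--600.

\bibitem[LP12a]{LP}
T.~Lam and P.~Pylyavskyy, \emph{Inverse problem in cylindrical electrical networks}, SIAM J. Appl. Math. 72 (2012), 767--788.

\bibitem[LP12b]{LPloop}
T.~Lam and P.~Pylyavskyy, \emph{Total positivity in loop groups, I: Whirls and curls}, Adv. Math. 230 (2012), 1222--1271.

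\bibitem[Pos06]{Pos}
A.~Postnikov, \emph{Total positivity, Grassmannians, and networks}, arXiv:math/0609764.

\end{thebibliography}

\end{document}
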